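\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[The outer commensurator-normalizer property]{Branch groups and simple groups with the outer commensurator-normalizer property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
A group has the outer commensurator-normalizer property if, whenever it commensurates a subgroup of some other group, it normalizes a commensurate subgroup. Shalom and Willis proved this for many arithmetic groups of higher rank. We construct a just infinite torsion branch group of intermediate growth with the property. More generally, every finitely generated group embeds into one with the property, in a way that preserves amenability, torsion, and subexponential growth. We also prove the property for the finitely presented simple Brin--Thompson groups $nV$, for all $n\geq 2$.
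\end{abstract}
\maketitle

\section{Introduction}
Two subgroups of a group are \textbf{commensurate} when their intersection has finite index in both. A subgroup $K\leq H$ \textbf{commensurates} $D\leq H$ when every $K$-conjugate of $D$ is commensurate with $D$. Following Y. Shalom and G. Willis \cite{SW13}, a group $G$ has the \textbf{outer commensurator-normalizer property} if, for every homomorphism $\psi:G\rightarrow H$ and every $D\leq H$ commensurated by $\psi(G)$, some subgroup commensurate with $D$ is normalized by $\psi(G)$. The \textbf{inner} property asks this only for the identity map of $G$.

Shalom and Willis introduced the outer property to attack the Margulis--Zimmer conjecture. They established it for $SL_n(\Zb)$ with $n\geq 3$ and for many other arithmetic groups; see \cite{SVW26} for recent progress on the conjecture. The outer property does not follow from Kazhdan's property (T), as $SL_3(\Zb[1/p])$ shows. Shalom and Willis remark that it ``seems remarkably rare'', and that while many groups may have the inner property, it is unclear why the same should hold, or be provable, for the outer one. The infinite finitely generated examples that we know of in the literature all come from arithmetic groups.

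For branch groups, P. Wesolek \cite{W17} proved the inner property under the assumptions of finite generation and just infiniteness; see \cite{CLB23} for an extension to micro-supported actions. He also showed that the outer property fails for the Grigorchuk group. His argument shows that the outer property implies property FW, which says that every commensurated subset of a $G$-set differs from an invariant one by a finite set. An infinite finitely generated amenable group with this weaker property was found only recently, by N. Matte Bon, V. Nekrashevych, and T. Zheng \cite{MNZ26}.

We show that the outer property occurs far from arithmetic groups, even among groups which closely resemble the Grigorchuk group.

\begin{thm}\label{thm:branch}
There is a finitely generated, just infinite, torsion branch group of intermediate growth with the outer commensurator-normalizer property.
\end{thm}

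\begin{thm}\label{thm:embed}
Every finitely generated group $B$ embeds into a finitely generated group $\Gamma$ with the outer commensurator-normalizer property. Moreover, $\Gamma$ can be chosen to be amenable if $B$ is amenable, torsion if $B$ is torsion, and of subexponential growth if $B$ has subexponential growth.
\end{thm}

The property also holds in a well-known family of simple groups. The groups $nV$ are M. Brin's higher dimensional versions \cite{B04} of Thompson's group $V=1V$; they are finitely presented \cite{HM12}.

\begin{thm}\label{thm:simple}
The group $nV$ has the outer commensurator-normalizer property for every $n\geq 2$. Furthermore, every finitely generated group embeds into a finitely generated simple group with this property.
\end{thm}

The group $V$ is dense in Neretin's group. There is no analogue in higher dimensions.

\begin{cor}\label{cor:neretin}
For $n\geq 2$, every proper commensurated subgroup of $nV$ is finite, and no non-discrete totally disconnected locally compact group has a dense subgroup isomorphic to $nV$.
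\end{cor}

From \cite{SW13} we take the plan of controlling cyclic subgroups by Willis' scale function and then passing to products of finitely many cyclic subgroups. We control cyclic subgroups by means of roots of high order. For $nV$, the required bounded generation comes from machines with two stacks, a point of view used by J. Belk and C. Bleak \cite{BB17}. An infinite torsion group is not boundedly generated in general, so for Theorems~\ref{thm:branch} and~\ref{thm:embed} we show that it suffices to cover one large ball at a time. The ball is stored in a wreath product, in the spirit of \cite{NN59}. We iterate this using perfect groups, as P. M. Neumann \cite{N86} and D. Segal \cite{S01} do, and we control growth by the method of L. Bartholdi and A. Erschler \cite{BE12,BE14}.

\section{Preliminaries}
Groups act on the left, and ``t.d.l.c.'' abbreviates ``totally disconnected locally compact''.

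\subsection{Wreath products and branch groups}
For a group $P$ and a permutation group $Q$ on a set $X$, we write $P\wr Q$ for the restricted wreath product $(\bigoplus_X P)\rtimes Q$. The function with value $p$ at $x$ and $1$ elsewhere is $\delta_x(p)$, so $q\delta_x(p)q^{-1}=\delta_{qx}(p)$. We identify $(P\wr Q')\wr Q$ with $P\wr(Q'\wr Q)$.

Let $G$ act faithfully on a locally finite rooted tree, transitively on each level, with every vertex having at least two children. The subgroup $\rist_G(n)$ is generated by the elements supported below a single vertex of level $n$. If each $\rist_G(n)$ has finite index, then $G$ is a \textbf{branch group}. An infinite group without infinite proper quotients is \textbf{just infinite}.

\begin{thm}[Grigorchuk, {\cite[Theorem 4]{G00}}]\label{thm:ji}
A branch group $G$ is just infinite exactly when every $\rist_G(n)$ has finite abelianization.
\end{thm}

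Let $\Gr$ be the first Grigorchuk group. It is a finitely generated torsion group of intermediate growth, and it acts on the binary tree, transitively on each level $\{0,1\}^n$; see \cite{G84}. Let $\mathcal X$ be the orbit of the ray $1^\infty$.

\begin{thm}[Bartholdi--Erschler, {\cite{BE12}, \cite[Section 5]{BE14}}]\label{thm:BE}
If $L$ is a finitely generated group of subexponential growth, then the wreath product $L\wr_{\mathcal X}\Gr$ over $\mathcal X$ has subexponential growth.
\end{thm}

\subsection{Brin--Thompson groups}
Put $\Can:=\{0,1\}^{\mathbb N}$, and let $F$ be a group of permutations of a non-empty countable set $I$. A homeomorphism between clopen subsets of $\Can^I$ is \textbf{admissible} if it is locally a composition of the following operations: adding a first letter to one coordinate, deleting the first letter of one coordinate, and permuting the coordinates by an element of $F$. The admissible self-homeomorphisms of $\Can^I$ form the \textbf{twisted Brin--Thompson group} $V(I,F)$. This group contains $F$, and it equals $nV$ when $|I|=n$ and $F$ is trivial.

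\begin{thm}[Belk--Zaremsky, \cite{BZ22}]\label{thm:BZ}
The group $V(I,F)$ is simple. It is finitely generated if $F$ is finitely generated and has finitely many orbits on $I$.
\end{thm}

A clopen set is a finite disjoint union of cylinders, and each cylinder splits into two. Any two non-empty clopen sets are therefore related by an admissible map. In particular, an admissible map between proper clopen subsets of a clopen set $O$ extends to an element of $V(I,F)$ supported in $O$.

Suppose a group of homeomorphisms of the Cantor set can move any proper clopen set strictly inside any non-empty clopen set. By a theorem of \'S. Gal and J. Gismatullin \cite[Theorem 5.1]{GG17}, its commutator subgroup is uniformly simple. In our setting this reads as follows.

\begin{thm}[Gal--Gismatullin]\label{thm:GG}
For each non-trivial $\tau\in V(I,F)$, every element of $V(I,F)$ is a product of boundedly many conjugates of $\tau^{\pm1}$.
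\end{thm}

\subsection{Completions and the scale}
Let $D$ be a commensurated subgroup of $H$. The \textbf{Schlichting completion} is the closure of the image of $H$ in $\sym(H/D)$. It is a t.d.l.c.\ group in which the closure $U$ of the image of $D$ is compact and open. The groups $U$ and $D$ have the same orbits on $H/D$, so $|U:U\cap hUh^{-1}|=|D:D\cap hDh^{-1}|$ for all $h\in H$.

The \textbf{scale} $s(x)$ of an element $x$ of a t.d.l.c.\ group is the minimum of the positive integers $|xUx^{-1}:U\cap xUx^{-1}|$ over all compact open subgroups $U$.

\begin{thm}[Willis, \cite{W94,W01}; see also {\cite[Section 2]{SW13}}]\label{thm:scale}
We have $s(x^n)=s(x)^n$ for all $n\geq1$. If $s(x)=s(x^{-1})=1$, then $x$ normalizes a compact open subgroup.
\end{thm}

\begin{thm}[Schlichting \cite{S80}, Bergman--Lenstra \cite{BL89}; see {\cite[Theorem 4.2.4]{Wag00}}]\label{thm:BL}
Let $\mathcal D$ be a non-empty family of subgroups of $H$ such that $|D:D\cap D'|$ is bounded over $D,D'\in\mathcal D$. There is then a subgroup $\widetilde D\leq H$ which is invariant under every automorphism of $H$ preserving $\mathcal D$, and which contains an intersection of finitely many members of $\mathcal D$ with finite index.
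\end{thm}

\section{Index lengths}

\begin{defn}
Let $\psi:G\rightarrow H$ be a homomorphism such that $\psi(G)$ commensurates $D\leq H$. Put $i(g):=|D:D\cap \psi(g)D\psi(g)^{-1}|$ and
\[
\ell(g):=\log_2\max\{i(g),i(g^{-1})\}.
\]
A function $\ell$ arising in this way is an \textbf{index length} on $G$.
\end{defn}

Any subgroups $D_1,D_2,D_3$ satisfy
\[
|D_1:D_1\cap D_3|\leq|D_1:D_1\cap D_2|\,|D_2:D_2\cap D_3|.
\]
Hence $\ell(gh)\leq\ell(g)+\ell(h)$, and clearly $\ell(g^{-1})=\ell(g)$. If $\ell$ is bounded on each of finitely many subsets, it is thus bounded on their product and on any fixed conjugate of it. The pull-back of an index length along a homomorphism is again an index length.

\begin{lem}\label{lem:bounded}
A group has the outer commensurator-normalizer property if and only if all of its index lengths are bounded.
\end{lem}
\begin{proof}
If $\ell$ is bounded, we apply Theorem~\ref{thm:BL} to the $\psi(G)$-conjugates of $D$. Conversely, if $\psi(G)$ normalizes a subgroup $\widetilde D$ commensurate with $D$, then
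\begin{equation}\label{eq:bound}
i(g)\leq |D:D\cap\widetilde D|\,|\widetilde D:D\cap\widetilde D|
\end{equation}
for all $g\in G$.
\end{proof}

\begin{lem}\label{lem:root}
Let $\ell$ be an index length on $G$ and let $t\in G$. If $\ell(t^N)<N$ for some $N\geq 1$, then $\ell$ is bounded on $\grp{t}$.
\end{lem}
\begin{proof}
Replace $H$ by $\grp{\psi(G),D}$, in which $D$ is commensurated, and then by its Schlichting completion. This does not change $\ell$, and $D$ becomes compact and open. For $x:=\psi(t)$, we have
\[
s(x^{\pm1})^N=s(x^{\pm N})\leq 2^{\ell(t^N)}<2^N.
\]
The scale is an integer, so $s(x)=s(x^{-1})=1$. Thus $x$ normalizes a compact open subgroup, and \eqref{eq:bound} applies to $\grp{t}$.
\end{proof}

Boundedness of an index length has a finite witness. This gives a compactness principle.

\begin{lem}\label{lem:limit}
Let $G$ be generated by a finite set $S$, let $(\ell_n)$ be a sequence of index lengths on $G$ which is uniformly bounded on $S$, and let $\omega$ be a non-principal ultrafilter. Then $\ell:=\lim_\omega\ell_n$ is an index length. If $\ell$ is bounded, there is a constant $K$ such that $\sup_G\ell_n\leq K$ for $\omega$-almost all $n$.
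\end{lem}
\begin{proof}
Say that $\ell_n$ comes from $\psi_n:G\rightarrow H_n$ and $D_n\leq H_n$. Form the ultraproducts $H$ and $D$, and let $\psi:G\rightarrow H$ be the induced map. For fixed $g$, the indices $i_n(g)$ form a bounded sequence of integers. By \L o\'s's theorem, their ultralimit is $|D:D\cap\psi(g)D\psi(g)^{-1}|$. Hence $\ell$ is the index length of $\psi$ and $D$.

Suppose that $\ell$ is bounded. Theorem~\ref{thm:BL} gives a subgroup $\widetilde D$ normalized by $\psi(G)$ which is a finite union of cosets of a finite intersection of conjugates of $D$. Such a set is an ultraproduct of subsets $\widetilde D_n\subseteq H_n$. By \L o\'s's theorem, the following hold for $\omega$-almost all $n$: the set $\widetilde D_n$ is a subgroup, it is normalized by $\psi_n(S)$, and
\[
|D_n:D_n\cap\widetilde D_n|=|D:D\cap\widetilde D|,\qquad |\widetilde D_n:D_n\cap\widetilde D_n|=|\widetilde D:D\cap\widetilde D|.
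\]
Inequality \eqref{eq:bound} bounds these $\ell_n$ by a single constant.
\end{proof}

\begin{prop}\label{prop:uniform}
Let $K\geq 0$.
\begin{enumerate}[(1)]
\item For every integer $N>K$, there is $K'\geq K$ such that every index length on $\Zb$ with $\ell(1)\leq K$ and $\ell(N)\leq K$ is bounded by $K'$.
\item Let $G$ have a finite generating set $S=S^{-1}$ containing $1$. There is $R\geq1$ such that every index length which is at most $K$ on the ball $S^R$ is bounded on $G$.
\end{enumerate}
\end{prop}
\begin{proof}
If (1) fails, choose such lengths $\ell_n$ with $\sup\ell_n>n$. Their ultralimit is bounded by Lemma~\ref{lem:root}, contrary to Lemma~\ref{lem:limit}. If (2) fails, choose unbounded $\ell_n$ which are at most $K$ on $S^n$. Their ultralimit is at most $K$ everywhere, again contrary to Lemma~\ref{lem:limit}.
\end{proof}

\section{Groups of intermediate growth}
Fix a finitely generated group $B$. We first place $B$ in a perfect group of comparable size. The embedding is adapted from \cite[Section 3]{BE14}.

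Let $A:=\alt(m)$ act on $[m]:=\{0,\dots,m-1\}$, and put $E:=B\times\Gr$. Summing the coordinates gives a homomorphism $E\wr A\rightarrow E/[E,E]$. Let $C$ be its kernel, and note that $A$ is a retract of $C$.

\begin{lem}\label{lem:C}
For a suitable $m\geq 27$, the group $C$ is finitely generated and perfect, and it contains a copy of $B$.
\end{lem}
\begin{proof}
Consider the subgroup generated by $A$ and the elements $\delta_0(e)\delta_1(e)^{-1}$, for $e$ in a finite generating set of $E$. It contains the commutator of $\delta_0(e)\delta_1(e)^{-1}$ and $\delta_0(e')\delta_2(e')^{-1}$, which is $\delta_0([e,e'])$. By conjugating, we see that it contains $[E,E]^m$, and it is then all of $C$. Put $u:=\delta_0(e)\delta_2(e)^{-1}$, and take $\alpha\in A$ with $\alpha(0)=1$ and $\alpha(2)=2$. Then $\delta_0(e)\delta_1(e)^{-1}=u\alpha u^{-1}\alpha^{-1}$, so $C$ is perfect.

Write $B/[B,B]=\Zb^k\times T$ with $T$ finite. Let $\theta_1,\dots,\theta_k:B\rightarrow\Zb$ be the coordinates, and let $b_1,\dots,b_k\in B$ lift the basis of $\Zb^k$. The map
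\[
b\mapsto\big(b,b_1^{-\theta_1(b)},\dots,b_k^{-\theta_k(b)}\big)
\]
is an injective homomorphism whose coordinates sum to an element of $T$. Repeating it $|T|$ times embeds $B$ into $C$ once $m\geq(k+1)|T|$.
\end{proof}

Let $P$ be the free product of thirteen copies of $C$, with inclusions $\iota_0,\dots,\iota_{12}$. This group is finitely generated and perfect. Fix an involution $a\in A$, and fix a finite symmetric generating set $S$ of $P$ containing $1$ and each $a_j:=\iota_j(a)$.

\begin{defn}
A \textbf{splitting} is a surjective homomorphism $\varphi:P\rightarrow P\wr Q$, where $Q$ is a transitive permutation group on a finite set $X$ with $|X|\geq2$, subject to one further condition. There must be $x\in X$ such that, for every $c\in C$, the element $\varphi(\iota_0(c))=(f,q)$ satisfies $qx=x$ and $f(x)=\iota_0(c)$.
\end{defn}

A splitting is injective on $\iota_0(C)$. Given a splitting $\Phi:P\rightarrow P\wr Q$ and a homomorphism $\varphi:P\rightarrow L$, let $\varphi*\Phi:P\rightarrow L\wr Q$ be $\Phi$ followed by $\varphi$ in every coordinate. Then
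\begin{equation}\label{eq:kernel}
\ker(\varphi*\Phi)=\Phi^{-1}\big((\ker\varphi)^X\big).
\end{equation}
If $\varphi$ is a splitting, then so is $\varphi*\Phi$.

We shall alternate two kinds of splitting. The first kind rules out unbounded index lengths which are small on the generators.

\begin{prop}\label{prop:rigid}
For every $K\geq0$, there is a splitting $\varphi:P\rightarrow P\wr Q$ such that every index length on $P\wr Q$ which is at most $K$ on $\varphi(S)$ is bounded.
\end{prop}
\begin{proof}
The order in which the constants are chosen matters. Take $d$ such that each element of $S$ is a product of $d$ commutators. Take an integer $N>2K$, and let $K'\geq 2K$ be given by Proposition~\ref{prop:uniform}(1) for $2K$ and $N$. Let $R$ be given by Proposition~\ref{prop:uniform}(2) for $P$, $S$, and the constant $6(4d+1)K'$. Finally, put $L:=R+3$.

Call a function $u:\Zb/L\rightarrow P$ \textit{balanced} if $u(L-1)\cdots u(1)u(0)=1$. We claim that, for $w\in S^R$, the function $\delta_0(w)$ is a product of $4d+1$ balanced functions and inverses of balanced functions. Writing $w=s_1\cdots s_R$, we have
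\[
\delta_0(w)=(w,s_1^{-1},\dots,s_R^{-1},1,1)\cdot(1,s_1,\dots,s_R,1,1).
\]
The first factor is balanced. The second is a product of $d$ commutators $[f,g]$, with $f$ and $g$ supported in $\{1,\dots,R\}$. We can make $f$ balanced by changing $f(R+1)$, and $g$ balanced by changing $g(R+2)$. This does not affect $[f,g]$, so the claim holds. Let $u_0,\dots,u_{M-1}$ list the balanced functions used as $w$ ranges over $S^R$.

Put $Y:=\Zb/M\times\Zb/L$. Define $t\in\sym(Y)$ by $t(i,j)=(i+1,j)$. Let $z\in\sym(Y)$ send $(0,j)$ to $(0,j+1)$ and fix all other points. The group $\grp{t,z}$ is transitive on $Y$. We let $\sym(Y)$ act on the first factor of $Y\times A$, and we identify $Y$ with $Y\times\{1\}$.

Every permutation of $Y$ has the form $\alpha\beta$ with $\alpha^2=\beta^2=1$. On $Y\times A$ it is therefore the product of the involutions $\alpha\times\lambda$ and $\beta\times\lambda$, where $\lambda$ is left multiplication by $a$. These involutions have no fixed points, so they are conjugate to $1\times\lambda$. Each is thus the image of $a$ under an action of $A$, and hence of $C$, on $Y\times A$. We obtain homomorphisms $\rho_1,\dots,\rho_6:C\rightarrow\sym(Y\times A)$ with
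\[
\rho_1(a)\rho_2(a)=t,\qquad\rho_3(a)\rho_4(a)=t^N,\qquad\rho_5(a)\rho_6(a)=z.
\]
Their images generate a group with an orbit $X$ containing $Y$. We restrict all these permutations to $X$, and let $Q$ be the resulting permutation group.

Define $h\in P^X$ to be trivial outside $Y$, with
\[
h(i,j):=u_i(j)\cdots u_i(1)u_i(0)\qquad(0\leq j<L).
\]
Put $o:=(0,0)$, and define $\varphi:P\rightarrow P\wr Q$ by
\[
\varphi(\iota_0(c)):=\delta_o(\iota_0(c)),\quad \varphi(\iota_j(c)):=\rho_j(c),\quad\varphi(\iota_{j+6}(c)):=h\rho_j(c)h^{-1}
\]
for $1\leq j\leq6$.

Let $h_i:=t^{-i}ht^i$. The element $h_izh_i^{-1}z^{-1}$ is the function $x\mapsto h_i(x)h_i(z^{-1}x)^{-1}$. It is supported in $\{0\}\times\Zb/L$, and its value at $(0,j)$ is
\[
h(i,j)h(i,j-1)^{-1}=u_i(j);
\]
for $j=0$ this uses that $u_i$ is balanced. Viewing $u_i$ as a function on $\{0\}\times\Zb/L$, we conclude that
\begin{equation}\label{eq:ui}
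u_i=t^{-i}\,(hth^{-1})^{i}\,(hzh^{-1})\,(hth^{-1})^{-i}\,t^i\,z^{-1}.
\end{equation}
All six factors lie in $\varphi(P)$. By the claim, $\varphi(P)$ contains $\delta_o(S)$. It also contains $Q$, so $\varphi$ is surjective, and $\varphi$ is a splitting.

Now let $\ell$ be an index length which is at most $K$ on $\varphi(S)$. Then $\ell$ is at most $2K$ on $t$, $t^N$, $z$, and their conjugates by $h$. By the choice of $K'$, it is at most $K'$ on $\grp{t}$ and on $\grp{hth^{-1}}$. Equation \eqref{eq:ui} gives $\ell(u_i)\leq 6K'$, so $\ell\circ\delta_o$ is at most $6(4d+1)K'$ on $S^R$. By the choice of $R$, the length $\ell$ is bounded on $\delta_o(P)$. The group $P\wr Q$ is a product of $Q$ and finitely many conjugates of $\delta_o(P)$, so $\ell$ is bounded.
\end{proof}

The second kind of splitting imitates a small group on a large ball. Put
\[
W:=\big((C\times C)\wr_{\mathcal X}\Gr\big)\wr A=(C\times C)\wr_{\mathcal X\times[m]}(\Gr\wr A).
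\]
If $B$ is amenable or torsion, then so is $W$. If $B$ has subexponential growth, then so does $C$, and by Theorem~\ref{thm:BE} so does $W$.

\begin{prop}\label{prop:small}
There are a homomorphism $\varphi_\infty:P\rightarrow W$ and splittings $\varphi_1,\varphi_2,\dots$ such that each element of $\ker\varphi_\infty$ lies in $\ker\varphi_n$ for all large $n$.
\end{prop}
\begin{proof}
Let $P_2:=C*C$, with inclusions $\kappa_0$ and $\kappa_1$. Define $\theta:P_2\rightarrow P\wr A$ by letting $\theta\circ\kappa_1$ be the retraction $C\rightarrow A$ and setting
\[
\theta(\kappa_0(c)):=\prod_{j=0}^{12}\delta_j(\iota_j(c)).
\]
Given $j\leq12$, choose $\alpha\in A$ fixing $j$ and moving the rest of $\{0,\dots,12\}$ out of this set. The commutator of $\theta(\kappa_0(c))$ and $\alpha\theta(\kappa_0(c'))\alpha^{-1}$ is $\delta_j(\iota_j([c,c']))$. As $C$ is perfect, $\theta$ is surjective.

The image of $C$ in $\Gr\wr A$ contains $A$ and every $\delta_0(g)\delta_1(g)^{-1}$. Hence $C$ induces a transitive permutation group $T_n$ on $\{0,1\}^n\times[m]$. Put
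\[
x_n:=(1^n,0),\qquad y_n:=(1^{n-1}0,0),\qquad\xi:=(1^\infty,0).
\]
Define $\eta_n:P\rightarrow P_2\wr T_n$ and $\varphi_\infty:P\rightarrow W$ on the first two free factors by
\begin{align*}
\eta_n(\iota_0(c))&:=\delta_{x_n}(\kappa_0(c)),&\varphi_\infty(\iota_0(c))&:=\delta_\xi(c,1),\\
\eta_n(\iota_1(c))&:=\delta_{y_n}(\kappa_1(c)),&\varphi_\infty(\iota_1(c))&:=\delta_\xi(1,c).
\end{align*}
They send $\iota_2(c)$ to the image of $c$ in $T_n$ and in $\Gr\wr A$, respectively, and they are trivial on the remaining factors. Each $\eta_n$ is surjective. Following $\eta_n$ by $\theta$ in every coordinate gives a splitting $\varphi_n$.

Take $p\in\ker\varphi_\infty$. After deleting the letters from $\iota_3(C),\dots,\iota_{12}(C)$, we may write
\[
p=\Big(\prod_{k=1}^r g_k\,\iota_{\epsilon_k}(c_k)\,g_k^{-1}\Big)g
\]
with $g,g_k\in\iota_2(C)$ and $\epsilon_k\in\{0,1\}$. The equation $\varphi_\infty(p)=1$ says two things. The element $g$ has trivial image in $\Gr\wr A$, and for every $\epsilon$ and $\zeta$, the ordered product of the $c_k$ with $\epsilon_k=\epsilon$ and $g_k\xi=\zeta$ is trivial.

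For large $n$, we have $g_kx_n=g_lx_n$ if and only if $g_k\xi=g_l\xi$. The same holds with $y_n$ in place of $x_n$, because changing the last letter commutes with the action of $\Gr$ on $\{0,1\}^n$. Moreover, $g_kx_n=g_ly_n$ holds for at most one $n$, since it forces $g_l^{-1}g_k\xi$ to differ from $\xi$ for the first time at position $n$. For large $n$, each coordinate of $\eta_n(p)$ is therefore one of the trivial products above. Hence $\eta_n(p)=1$, and so $\varphi_n(p)=1$.
\end{proof}

Both propositions can be applied below any given splitting.

\begin{lem}\label{lem:step}
Let $\Phi:P\rightarrow P\wr Q$ be a splitting, let $n\geq1$, and let $p\in P$.
\begin{enumerate}[(1)]
\item There is a splitting $\varphi$ such that, for $\pi:=\varphi*\Phi$, every index length on $\pi(P)$ which is at most $n$ on $\pi(S)$ is bounded.
\item There is a splitting $\varphi$ such that $\pi:=\varphi*\Phi$ satisfies the following.
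\begin{enumerate}[(a)]
\item If $B$ is torsion, then $\pi(p)$ has finite order.
\item If $B$ has subexponential growth, then $|\pi(S^r)|\leq(1+1/n)^r$ for some $r\geq1$.
\item If $B$ is amenable, then some finitely supported probability measure $\mu$ on $\pi(P)$ has $\|\pi(s)\mu-\mu\|_1\leq1/n$ for all $s\in S$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $k$ such that $\delta_x(S)\subseteq\Phi(S^k)$ for all $x\in X$. Take $\varphi$ from Proposition~\ref{prop:rigid} with $K=kn$, so that $\pi(P)=\varphi(P)\wr Q$. If $\ell$ is at most $n$ on $\pi(S)$, then each $\ell\circ\delta_x$ is at most $K$ on $\varphi(S)$, and is therefore bounded on $\varphi(P)$. As $X$ and $Q$ are finite, $\ell$ is bounded.

(2) The map $\pi_\infty:=\varphi_\infty*\Phi$ takes values in $W\wr Q$, so it satisfies (a), (b), and (c). Identifying further elements increases neither the size of a set nor an $\ell^1$-norm. There is thus a finite set $F\subseteq\ker\pi_\infty$ such that every homomorphism from $P$ killing $F$ satisfies (a), (b), and (c); for (c), we lift $\mu$ to $P$ and push it forward. By \eqref{eq:kernel} and Proposition~\ref{prop:small}, the map $\varphi_k*\Phi$ kills $F$ for large $k$.
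\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Enumerate $P$ as $p_1,p_2,\dots$, and let $\Phi_1$ be any splitting. Obtain $\Phi_{2n}$ from $\Phi_{2n-1}$ by Lemma~\ref{lem:step}(1), and obtain $\Phi_{2n+1}$ from $\Phi_{2n}$ by Lemma~\ref{lem:step}(2), using $n$ and $p_n$. The kernels increase, and we set
\[
\Gamma:=P\Big/\bigcup_{n\geq1}\ker\Phi_n.
\]
Each $\Phi_n$ is injective on $\iota_0(C)$, so $\Gamma$ contains $B$.

An index length on $\Gamma$ is at most $n$ on the image of $S$ for some $n$. Its pull-back to $\Phi_{2n}(P)$ is then bounded, so it is itself bounded. By Lemma~\ref{lem:bounded}, $\Gamma$ has the outer commensurator-normalizer property.

Conditions (a), (b), and (c) pass to quotients, so they hold in $\Gamma$ for every $n$. Condition (a) makes $\Gamma$ torsion. Condition (b) gives subexponential growth, as growth functions are submultiplicative. Condition (c) is Reiter's criterion for amenability.
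\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Carry out the construction above with $B$ trivial, and write $\Phi_n:P\rightarrow P\wr Q_n$, where $Q_n$ acts on $X_n$. Each $Q_{n+1}$ has the form $Q'\wr Q_n$, acting on $X_{n+1}=X_n\times X'$. The sets $X_n$ are thus the levels of a rooted tree on which $P$ acts, transitively on each level. This action factors through every $\Phi_n$, so its image $G$ is a quotient of $\Gamma$.

It follows that $G$ is a finitely generated torsion group of subexponential growth with the outer commensurator-normalizer property. Being infinite and torsion, $G$ is not virtually nilpotent. Its growth is therefore intermediate by Gromov's theorem \cite{Gr81}.

The stabilizer in $G$ of level $n$ is the image of $P^{X_n}$, and the image of $\delta_x(P)$ is supported below $x$. This stabilizer therefore equals $\rist_G(n)$, which consequently has finite index and is perfect. Hence $G$ is a branch group, and it is just infinite by Theorem~\ref{thm:ji}.
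\end{proof}

\section{Simple groups}
We prove a statement that contains both parts of Theorem~\ref{thm:simple}.

\begin{thm}\label{thm:product}
Suppose that $\Lambda_1:=V(I_1,F_1)$ and $\Lambda_2:=V(I_2,F_2)$ are finitely generated. Then $\Lambda:=V(I_1\sqcup I_2,F_1\times F_2)$ has the outer commensurator-normalizer property.
\end{thm}

Put $Z_i:=\Can^{I_i}$. The group $\Lambda$ acts on $Z_1\times Z_2$ and contains $\Lambda_1\times\Lambda_2$. Fix one coordinate in each $I_i$. For a binary word $p$ and $x\in Z_i$, we write $px$ for the result of prefixing $p$ to that coordinate, and we write $\ol p$ for the reverse of $p$. The \textbf{baker's map} $b\in\Lambda$ is given by $b(\epsilon x,y)=(x,\epsilon y)$ for $\epsilon\in\{0,1\}$. Thus
\[
b^{|p|}(px,y)=(x,\ol py).
\]
We put $O:=0Z_1\times Z_2$, and we call an element of $\Lambda$ \textbf{small} if it is supported in a proper clopen set.

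\begin{lem}\label{lem:factor}
The group $\Lambda$ is a product of finitely many subgroups, each equal to $\Lambda_1$, $\Lambda_2$, or $\grp{b}$.
\end{lem}
\begin{proof}
We show that each $g\in\Lambda$ agrees on $O$ with an element
\[
\gamma\in\Lambda_2\grp{b}\Lambda_1\grp{b}\Lambda_2\grp{b}\Lambda_1.
\]
This suffices: for a fixed non-trivial $\tau\in\Lambda_1$ supported in $O$, we then have $g\tau g^{-1}=\gamma\tau\gamma^{-1}$, and Theorem~\ref{thm:GG} applies.

Partition $O$ into finitely many clopen rectangles, on each of which $g$ is a product of two admissible maps. By subdividing, we arrange that the first sides of these rectangles are cells of one partition of $0Z_1$, and that the second sides of their images are cells of one partition of $Z_2$. We may take the sizes of both partitions to be powers of $2$. After multiplying $g$ on the left by an element of $\Lambda_2$, and on the right by an element of $\Lambda_1$ preserving $O$, these cells become cylinders given by words of fixed lengths. The rectangles now have the form $p_jZ_1\times B_j$, and on them
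\[
g(p_jx,y)=(\alpha_j(x),q_j\beta_j(y)).
\]
Here $|p_j|=k$ and $|q_j|=k'$ for all $j$, and $\alpha_j:Z_1\rightarrow A_j$ and $\beta_j:B_j\rightarrow Z_2$ are admissible.

Choose distinct words $r_j$ of a common length $k''$ which do not exhaust the words of that length. The sets $\ol{p_j}B_j$ are pairwise disjoint and do not cover $Z_2$, since the rectangles partition $O$. The sets $\ol{q_j}A_j$ are pairwise disjoint and do not cover $Z_1$, since the image rectangles partition $g(O)$. There are hence $v_2\in\Lambda_2$ and $v_1\in\Lambda_1$ with
\[
v_2(\ol{p_j}y)=r_j\beta_j(y)\quad(y\in B_j),\qquad v_1(\ol{r_j}x)=\ol{q_j}\alpha_j(x)\quad(x\in Z_1).
\]
The element $b^{k'}v_1b^{-k''}v_2b^k$ agrees with $g$ on $O$.
\end{proof}

The next proposition is the key point. With two factors available, a product of $2^k$ disjoint copies of an element has length linear in $k$, and it has a root of order $2^k$.

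\begin{prop}\label{prop:cyclic}
Every index length $\ell$ on $\Lambda$ is bounded on the cyclic group generated by any small element.
\end{prop}
\begin{proof}
For $g\in\Lambda$ and a word $p$, let $g_{[p]}$ be the copy of $g$ supported in $pZ_1\times Z_2$, obtained by conjugating with $(x,y)\mapsto(px,y)$. Every small element is conjugate to one of the form $g_{[0]}$. The map $\Delta_k(g):=\prod_{|p|=k}g_{[p]}$ is an endomorphism of $\Lambda$.

We claim that $\ell(\Delta_k(g))$ grows at most linearly in $k$, for each fixed $g$. By Lemma~\ref{lem:factor}, we need only check this on $\Lambda_1$, $\Lambda_2$, and $b$. For $g\in\Lambda_2$, we have $\Delta_k(g)=g$. For $g\in\Lambda_1$, we have $\Delta_k(g)=b^{-k}gb^k$. Finally, $\Delta_k(b)$ sends $(p\epsilon x,y)$ to $(px,\epsilon y)$. If $\sigma\in\Lambda_2$ exchanges the first two letters of the chosen coordinate, then
\[
\Delta_k(b)=(b^{-1}\sigma)^kb^{k+1}.
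\]
This proves the claim.

Choose $u\in\Lambda_1$ with $u(0x)=00x$ for all $x$. Then $g_{[0^k]}=u^{k-1}g_{[0]}u^{1-k}$, so $\ell(g_{[0^k]})$ also grows at most linearly. For large $k$, the commuting elements
\[
f:=\Delta_k(g)\qquad\text{and}\qquad f':=\Delta_k(g)\,g_{[0^k]}^{-1}
\]
therefore both have length less than $2^k-1$.

Let $p_1,\dots,p_N$ be distinct words of length $k$, and let $\rho\in\Lambda_1$ permute these prefixes cyclically. Then
\[
(\rho\, g_{[p_1]})^N=g_{[p_1]}\cdots g_{[p_N]}.
\]
Hence $f$ has a root of order $2^k$, and $f'$ has a root of order $2^k-1$. By Lemma~\ref{lem:root}, $\ell$ is bounded on $\grp{f}$ and on $\grp{f'}$. It is thus bounded on $\grp{g_{[0^k]}}\subseteq\grp{f}\grp{f'}$, and on each conjugate of this group.
\end{proof}

\begin{lem}\label{lem:machine}
Each of $\Lambda_1$ and $\Lambda_2$ is contained in a product of finitely many cyclic subgroups of $\Lambda$ generated by small elements.
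\end{lem}
\begin{proof}
By symmetry, we consider $\Lambda_2$. Let $\lambda_0,\dots,\lambda_{d}$ generate $\Lambda_2$ as a semigroup, with $d\geq1$. We use \textit{digits} $\mathtt 0,\dots,\mathtt d$, two \textit{markers} $\#$ and $\bullet$, and \textit{states} $\mathsf q,\mathsf r,\mathsf q_0,\dots,\mathsf q_d$. Encode these symbols by distinct binary words of a common length, all beginning with $00$. For a state $\mathsf s$, we write $(\mathsf s;x,y)$ for the point $(\mathsf sx,y)$.

We define three maps by rules, in which $\mathtt i$ and $\mathtt j$ range over the digits. The map $e_1$ has the single rule $(\mathsf q;x,y)\mapsto(\mathsf q;\mathtt 0x,y)$. The map $e_2$ has the rules
\begin{align*}
(\mathsf q;\mathtt dx,y)&\mapsto(\mathsf q;x,\bullet y),&
(\mathsf q;\mathtt ix,y)&\mapsto(\mathsf r;(\mathtt{i+1})x,y)\quad(\mathtt i\neq\mathtt d),\\
(\mathsf r;x,\bullet y)&\mapsto(\mathsf r;\mathtt 0x,y),&
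(\mathsf r;x,\#y)&\mapsto(\mathsf q;x,\#y).
\end{align*}
The map $e_3$ has the rules
\begin{align*}
(\mathsf q;\mathtt ix,\#y)&\mapsto(\mathsf q_i;x,\#\lambda_i(y)),&
(\mathsf q_i;\mathtt jx,y)&\mapsto(\mathsf q_i;x,\mathtt jy),\\
(\mathsf q_i;\#x,y)&\mapsto(\mathsf q;\mathtt i\#x,y),&
(\mathsf q;\mathtt ix,\mathtt jy)&\mapsto(\mathsf q;\mathtt j\mathtt ix,y).
\end{align*}
In each list, the domains are pairwise disjoint, and so are the ranges. Each list thus defines an admissible map between proper clopen subsets of $O$. We extend these maps to small elements $e_1,e_2,e_3\in\Lambda$.

For a word $w$ in the digits, put $[w;x,y]:=(\mathsf q;w\#x,\#y)$. Let $\varnothing$ be the empty word, and let $L\geq1$. The three elements act as follows.
\begin{enumerate}[(i)]
\item The element $e_1^L$ sends $[\varnothing;x,y]$ to $[\mathtt 0^L;x,y]$.
\item The element $e_2$ counts in base $d+1$, with the least significant digit first. For every $w$ of length $L$, there is thus $n$, independent of $x$ and $y$, such that $e_2^n$ sends $[\mathtt 0^L;x,y]$ to $[w;x,y]$.
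\item If $\mathtt iw$ has length $L$, then $e_3^{2L}$ sends $[\mathtt iw;x,y]$ to $[w\mathtt i;x,\lambda_i(y)]$. Indeed, the four rules are used in order, $1$, $L-1$, $1$, and $L-1$ times.
\end{enumerate}

Take $\lambda=\lambda_{i_L}\cdots\lambda_{i_1}\in\Lambda_2$, and choose $n$ as in (ii) for $w=\mathtt i_1\cdots\mathtt i_L$. The element
\[
\gamma:=e_1^{-L}e_2^{-n}e_3^{2L^2}e_2^ne_1^L
\]
sends $[\varnothing;x,y]$ to $[\varnothing;x,\lambda(y)]$. Let $\widehat\lambda\in\Lambda$ act in this way on the points $[\varnothing;x,y]$ and trivially elsewhere. The map $\lambda\mapsto\widehat\lambda$ is a homomorphism. For a fixed non-trivial $\tau\in\Lambda_2$, it sends $\lambda\tau\lambda^{-1}$ to $\gamma\widehat\tau\gamma^{-1}$. By Theorem~\ref{thm:GG}, its image $\widehat\Lambda_2$ lies in a finite product of the groups $\grp{e_1}$, $\grp{e_2}$, $\grp{e_3}$, and $\grp{\widehat\tau}$.

For $\epsilon\in\{0,1\}$, extend the map $[\varnothing;x,y]\mapsto(\epsilon x,y)$ to $c_\epsilon\in\Lambda$. Every $\lambda\in\Lambda_2$ equals $(c_0\widehat\lambda c_0^{-1})(c_1\widehat\lambda c_1^{-1})$. Conjugates of small elements are small, so the lemma follows.
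\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\ell$ be an index length on $\Lambda$. By Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:machine}, it is bounded on $\Lambda_1$ and on $\Lambda_2$. For $n\geq0$, define $v_n\in\Lambda_1$ by $v_n(p\epsilon x)=\epsilon px$ for $|p|=n$ and $\epsilon\in\{0,1\}$. Then
\[
b^n=\Delta_1(b)^nv_n=b_{[0]}^n\,b_{[1]}^n\,v_n.
\]
The elements $b_{[0]}$ and $b_{[1]}$ are small, so $\ell$ is bounded on $\grp{b}$. By Lemma~\ref{lem:factor}, $\ell$ is bounded on $\Lambda$, and Lemma~\ref{lem:bounded} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For $nV$, apply Theorem~\ref{thm:product} with $|I_1|=n-1$, $|I_2|=1$, and both $F_i$ trivial. Given a finitely generated group $B$, take instead $F_1=B$ acting regularly on $I_1=B$. By Theorem~\ref{thm:BZ}, the groups $\Lambda_1$, $\Lambda_2$, and $\Lambda$ are finitely generated, and $\Lambda$ is a simple group containing $B$.
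\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neretin}]
A commensurated subgroup of $nV$ is commensurate with a normal subgroup. As $nV$ is infinite and simple, it is either finite or all of $nV$. Suppose that $nV$ is dense in a t.d.l.c.\ group with a compact open subgroup $U$. Then $nV\cap U$ is commensurated in $nV$ and dense in $U$. It is a proper subgroup, since $nV$ is not residually finite. Hence $U$ is finite, and the ambient group is discrete.
\end{proof}

Two factors are needed in Theorem~\ref{thm:product}.

\begin{ex}
Let $D\leq V$ consist of the elements induced by automorphisms of the binary rooted tree. This is an infinite proper subgroup. Suppose that $g\in V$ replaces prefixes $p_1,\dots,p_k$ by prefixes $q_1,\dots,q_k$. Then $g$ conjugates the subgroup of $D$ fixing every vertex $p_i$ onto the subgroup fixing every vertex $q_i$, and both have finite index in $D$. Thus $D$ is commensurated, and $V$ fails even the inner property.
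\end{ex}

Our methods leave two natural cases open. We do not know whether the outer property can hold for an infinite hyperbolic group, nor whether it can hold for a contracting self-similar branch group such as the Sierpi\'nski carpet group of \cite{MNZ26}.

\end{document}
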